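\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ov}{\mathsf{Ov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\til}{\widetilde}

\title{The Competition Complexity of Prophet Inequalities\\ with Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial auctions in which buyers bid on bundles of at most $q$ items. The competition complexity is the number of independent copies of each buyer that an online seller needs in order to earn a $1-\eps$ fraction of the offline optimum on a single copy. It is known to be at most logarithmic in $1/\eps$ for a single item and for XOS valuations.

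Complementarities defeat the tools behind those bounds, and it was unclear whether any number of copies independent of the instance is enough. We show that it is. For fixed $\eps$ and buyers who each place at most $2^{O(q)}$ bids, $2^{O(q\log q)}$ copies suffice, in every arrival order and regardless of the number of items, the number of buyers and the range of the values. When all values are equal, $2^{O(q)}$ copies suffice. This is \emph{tight}: instances built from finite affine planes require $2^{\Omega(q)}$ copies even for single-minded buyers. We also prove a lower bound of order $\eps^{-(q-1)/2}$ for each fixed $q\ge2$, which separates bundles of two items from XOS valuations.

Our algorithm does not round a linear program. It cuts the offline optimum into pieces, reserves a random set of items for each piece, and redraws the pieces independently.
\end{abstract}

\section{Introduction}

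Hotel stays, routes in a network and packages of licenses are sold as bundles, and a buyer may gain nothing from part of what she asked for. We ask how much additional demand an online seller of such bundles needs in order to keep up with a clairvoyant one. The question has two ingredients.

In an \emph{online combinatorial auction}, a seller holds one unit of each of several items. Buyers arrive one at a time, and their bids are drawn independently from known distributions. Each bid names a bundle of at most $q$ items and a value. On seeing a buyer, the seller may accept one of her bids whose items are unsold, and cannot revisit the decision. The benchmark is a \emph{prophet} who sees all bids in advance and picks the allocation of largest total value.

The \emph{competition complexity}, as defined for prophet inequalities by \citet{BCDEFV}, measures the prophet's advantage in buyers. The seller meets $K$ independent copies of every buyer, the prophet meets one, and both have the same items. One asks for the least $K$ at which the seller earns a $1-\eps$ fraction of the prophet's expected welfare. \citet{BCDEFV} show that the answer is $\Theta(\log\log(1/\eps))$ for a single item and $O(\log(1/\eps))$ for XOS valuations, and they propose combinatorial settings as a direction for further work.

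Two natural approaches fail once items are complements. The first is to price items or round the fluid relaxation, which yields a $1/(q+1)$ fraction of the optimum \citep{CCFPW}. Extra copies cannot lift an analysis against this relaxation above order $1/q$, since its integrality gap is about $q$ on deterministic instances \citep{CL}. The second is to sample an optimal allocation and wait for its bids to appear. But these bids may be arbitrarily unlikely, so the seller has to adapt to the bids that do appear, and each such choice restricts all the later ones.

We show that a bounded number of copies nevertheless suffices, and that this number is exponential in $q$.

\subsection{Overview of Results and Contribution}

Suppose each buyer places at most $B$ bids. Let $\kappa(q,B,\eps)$ be the competition complexity, and let $\kappa_1(q,B,\eps)$ be its restriction to instances in which every bid has value $1$. Table~\ref{tab} lists our bounds.

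\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
\hline
Setting & Copies sufficient & Copies necessary, already for $B=1$\\
\hline
Unit values & $B\exp(O(q/\eps^4))$ [\S\ref{sec:assemble}] & $2^{\Omega_\eps(q)}$ [\S\ref{sec:lower}]\\
\hline
Arbitrary values & $B\exp\big(O(q(\ln q+1/\eps)/\eps^3)\big)$ [\S\ref{sec:weights}] & also $\frac14\lfloor 1/(3q\eps)\rfloor^{(q-1)/2}$ [\S\ref{sec:lower}]\\
\hline
\end{tabular}
\caption{Competition complexity for bundles of at most $q$ items. All bounds hold in every fixed arrival order. The constants in the upper bounds are absolute.}
\label{tab}
\end{table}

Thus, for every fixed $\eps\in(0,1)$ and $B\le 2^{O(q)}$,
\[
\log\kappa_1=\Theta(q)\qquad\text{and}\qquad \Omega(q)\le\log\kappa\le O(q\log q).
\]
The case $B=1$ covers single-minded buyers, even if the desired bundle is random. It therefore includes hypergraph matching with edge arrivals, and network revenue management with unit inventories and no substitution. The case $B=2^q$ covers every valuation that depends on at most $q$ items, where these items may vary with the realization.

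Two gaps remain. For arbitrary values the exponent is determined only up to a factor $\log q$. For fixed $q$, the dependence on $1/\eps$ is at least polynomial and at most exponential in a polynomial.

\subsection{Discussion of Results}

\paragraph{Unit values.} Imagine revealing the prophet's allocation one buyer at a time. With about $\lambda$ copies, a seller can imitate this process as long as the conditional probability of the next bid is at most $\lambda$ times its prior probability. Since buyers are independent, this ratio can be large for many accepted bids only if it is extremely small for some others. Those others were chosen from a vast number of alternatives, and the choice gives away information about the remaining buyers.

We remove such bids in layers and give each layer its own reserved set of items. A layer containing a $\delta$ fraction of the allocation reveals about $q\ln(1/\delta)$ nats per bid through its reservation. We remove a layer only when its freedom of choice pays for this. After the last layer is removed, what remains has too little freedom to give much away.

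\paragraph{Arbitrary values.} Values of similar magnitude can be treated together. The difficulty is that there may be unboundedly many magnitudes, so a bounded number of copies does not let the seller serve them in decreasing order. We assign each item to one range of values and let the more valuable ranges borrow it. Hypercontractivity shows that different borrowers rarely want the same item.

\paragraph{Running time.} Our results are about information, and the algorithms are not efficient. This is unavoidable: on deterministic instances they solve $q$-set packing almost optimally, a problem that is NP-hard to approximate within a factor $\Omega(q/\log q)$ \citep{HSS}.

\subsection{Paper Outline}

Section~\ref{sec:model} defines the model and reduces the design of an algorithm to the design of a random object that we call a plan. Section~\ref{sec:unit} proves the upper bound for unit values and then the lower bounds. Section~\ref{sec:weights} treats arbitrary values, and Section~\ref{sec:conclusion} lists open questions. Deferred proofs are in the appendices.

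\subsection{Further Related Work}

\paragraph{Competition complexity.} Comparing a restricted mechanism on a larger market with an optimal one on the original market goes back to \citet{BK}, and the term is due to \citet{EFFTW}. \citet{BCDV} study the sale of one item to i.i.d.\ buyers. The closest work to ours is \citet{BCDEFV}, whose definition we use.

\paragraph{Bundles without extra buyers.} For $K=1$, the guarantee $1/(q+1)$ of \citet{CCFPW} has been extended to $q$-matchoids by \citet{MNV}. \citet{FPT} show that no algorithm earns more than an $O(\log q/q)$ fraction of the prophet's welfare, improving on \citet{KW} and \citet{SVW}. Our exponential lower bound uses the instance of \citet{KW} with smaller probabilities. We represent it by parallel classes of affine planes, as \citet{MMZ} do with a single plane in their impossibility result for contention resolution. An equivalent representation appears in \citet{SVW}, and \citet{AA} give more economical ones.

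\paragraph{Origins of the techniques.} Replacing a simulated solution by real arrivals is the principle of stationary contention resolution \citep{ANN}. Separating sets by a random partition is the standard proof of the set-pair inequality of \citet{Bol}. Hiding a sample in a random set and then redrawing it is familiar from proofs of the spread lemma \citep{ALWZ,MNSZ}. Lemma~\ref{lem:layer} is a pinning argument in the style of \citet{Mon} and \citet{RT}. Deleting periodic ranges of weights is a standard device for matchings \citep{GP}.

\section{The Model and a Reduction to Plans}\label{sec:model}

\subsection{Auctions and Competition Complexity}

\begin{definition}[Auction]
There are finitely many items and buyers. Buyer $t$ has a type $\theta_t$, drawn independently from a known distribution of finite support. A type lists at most $B$ bids $(A,w)$, where $A$ is a nonempty set of at most $q$ items and $w>0$. An allocation accepts at most one bid per buyer, and the accepted bundles must be disjoint. $\OPT$ is the expected maximum total value of an allocation.
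\end{definition}

\begin{definition}[Competition complexity]
In the $K$-fold instance, each buyer is replaced by $K$ independent copies and the items are unchanged. The copies arrive in an order fixed before the types are drawn. We let $\kappa(q,B,\eps)$ be the least $K$ such that, for every instance and order, some online algorithm has expected welfare at least $(1-\eps)\OPT$.
\end{definition}

The main model of \citet{BCDEFV} repeats the original sequence $K$ times. Our upper and lower bounds both apply to that order, as they do to any other.

\medskip
\noindent\textbf{Notation.} An \emph{element} is a tuple $e=(t,\theta,A,w)$, where $(A,w)$ is a bid of a type $\theta$ in the support of $\theta_t$. We write $w_e=w$ and $p_e=\bP(\theta_t=\theta)$. Items and buyers are both called \emph{resources}, and $e$ \emph{uses} the resources in $A\cup\{t\}$. It uses at most $d:=q+1$ of them. A \emph{matching} is a set of elements no two of which use a common resource. For a set $M$ of elements, $M_t$ consists of its elements with buyer $t$, and $w(M)$ is its total value.

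A random matching $S$ is \emph{realizable} if
\begin{equation}\label{eq:real}
\bP(H\subseteq S)\le\prod_{e\in H}p_e\qquad\text{for every matching }H.
\end{equation}
The prophet's matching $S^*$ is realizable because the types are independent. So is every random subset of $S^*$. We write $I(\cdot\,;\cdot)$ for mutual information in nats.

\subsection{Definition of Plans}

\begin{definition}[Plan and overload]
A \emph{plan} is a pair $(W,M)$ of random variables with finitely many values, where $M$ is a set of elements and $W$ is side information. Give the buyers independent uniform times $\tau_t\in[0,1]$, independent of $(W,M)$. For $u\in[0,1]$ let $U_t^u=\{t'\ne t:\tau_{t'}<u\}$. For an element $e$ of buyer $t$, define
\[
\pi_e^u=\bP\big(e\in M\mid W,\ U_t^u,\ (M_{t'})_{t'\in U_t^u}\big),\qquad \pi_e=\pi_e^{\tau_t}.
\]
The \emph{overload} of $e$ at level $\lambda>0$ is
\[
\Ov_e(\lambda)=\bE(\pi_e-\lambda p_e)_+=\int_0^1\bE(\pi_e^u-\lambda p_e)_+\,du .
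\]
We set $\Ov(\lambda)=\sum_e\Ov_e(\lambda)$ and $\Ov^w(\lambda)=\sum_ew_e\Ov_e(\lambda)$, and name the plan in a subscript when needed.
\end{definition}

In words, $\pi_e$ is the conditional probability of $e$ when $M$ is revealed in uniformly random order. Two facts will be used throughout. First, $\bE\sum_{e\in M}\varphi_e(\pi_e)=\bE\sum_e\pi_e\varphi_e(\pi_e)$ for any functions $\varphi_e$. Second, by Jensen's inequality, conditioning on more information can only increase $\bE(\pi_e-\lambda p_e)_+$. In particular, the integrand above is nondecreasing in $u$.

\subsection{Reduction to Plans}

We do not require $M$ to be a matching. Let $M^\circ$ be the set of elements of $M$ that share no resource with another element of $M$.

\begin{theorem}[proved in Appendix~\ref{app:reduction}]\label{thm:reduction}
Let $(W,M)$ be a plan, $\lambda\ge1$ and $\eps\in(0,1/2)$. If $K\ge2B\lambda\ln(1/\eps)$, there is an online algorithm for the $K$-fold instance whose expected welfare, in every order, is at least
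\[
(1-2\eps)\,\bE\, w(M^\circ)-\Ov^w(\lambda)/\eps .
\]
\end{theorem}

The algorithm reveals $M$ by rejection sampling from the arriving copies. It remains to find a valuable plan with small overload. We will add side information to plans, and the next lemma bounds the harm this does.

\begin{lemma}[proved in Appendix~\ref{app:info}]\label{lem:info}
Let $(W,L)$ be a plan in which $L$ is a matching, and let $R$ be another random variable with finitely many values. For $\lambda>0$ and $\gamma>1$,
\[
\Ov_{(W,R),L}\big(\lambda\exp(\gamma)\big)\le\Ov_{W,L}(\lambda)+\frac{I(L;R\mid W)}{\gamma-1}.
\]
\end{lemma}

\section{$2^{\Theta(q)}$ Copies for Unit Values}\label{sec:unit}

Our plan is built in three steps.
\begin{enumerate}
\item[(i)] \textbf{Decompose.} Split the prophet's matching into pieces, each of which has small overload when considered alone.
\item[(ii)] \textbf{Reserve.} Give the pieces disjoint random sets of resources that contain what they use and reveal little else.
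\item[(iii)] \textbf{Redraw.} Draw each piece again, independently, given its reserved set. The pieces still fit together, but they no longer carry information about each other beyond the reservations.
\end{enumerate}
The lemmas in Sections~\ref{sec:decompose} and~\ref{sec:assemble} make no reference to values, and we reuse them in Section~\ref{sec:weights}.

\subsection{Decomposing the Prophet's Matching}\label{sec:decompose}

In this subsection, $\pi_e$ refers to a random matching $S$ viewed as a plan with no side information. We first show that, on average, $\pi_e$ is not much larger than $p_e$.

\begin{lemma}\label{lem:likelihood}
If $S$ is realizable, then $\bE\sum_{e\in S}\ln(\pi_e/p_e)\le\bE|S|$.
\end{lemma}
\begin{proof}
Fix the times $\tau$. Let $o_t$ be the conditional probability that $S_t=\emptyset$, given the outcomes of the earlier buyers. The probability of the realized matching is $\prod_{e\in S}\pi_e\prod_{t:S_t=\emptyset}o_t$, and by \eqref{eq:real} it is at most $\prod_{e\in S}p_e$. Hence
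\[
\bE\sum_{e\in S}\ln\frac{\pi_e}{p_e}\le\bE\sum_to_t\ln\frac1{o_t}\le\bE\sum_t(1-o_t)=\bE|S|.\qedhere
\]
\end{proof}

This does not yet bound the overload, because a few very negative terms can offset many positive ones. We count the negative terms by
\[
N_S(z)=\bE\big|\{e\in S:\pi_e\le\exp(-z)p_e\}\big|,\qquad z\ge0 .
\]
When $N_S(z)$ is large, we can remove a layer that has small overload even at the low level $\exp(-z)$.

\begin{lemma}[proved in Appendix~\ref{app:layer}]\label{lem:layer}
Let $S$ be a random matching with $\bE|S|\le n$. Let $\delta,\xi\in(0,1]$, and suppose $N_S(z)\ge\delta n>0$. After adding independent randomness, there is a plan $(W,L)$ with $L\subseteq S$ such that $\mu=\bE|L|$ satisfies
\[
\mu\ge\xi\delta^2n/8\qquad\text{and}\qquad\Ov_{W,L}(\exp(-z))\le\xi\mu .
\]
\end{lemma}

\begin{proposition}\label{prop:decompose}
Let $S$ be realizable with $n=\bE|S|>0$, and let $\xi\in(0,1]$ and $D\ge2$. After adding independent randomness, $S$ can be partitioned into \emph{pieces} $L_0,L_1,\dots,L_k$, with side information $W_j$ and masses $\mu_j=\bE|L_j|$, so that the following hold.
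\begin{enumerate}
\item[(a)] For each $j\ge1$ there is $z_j\ge0$ with
\[
\Ov_{W_j,L_j}(\exp(-z_j))\le\xi\mu_j\qquad\text{and}\qquad\ln(n/\mu_j)\le2z_j/D+\ln(8/\xi).
\]
\item[(b)] $W_0$ is constant, and $\Ov_{W_0,L_0}(\exp(\gamma))\le(D+1)n/\gamma$ for every $\gamma>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with $S'=S$. While some $z\ge0$ satisfies $N_{S'}(z)>n\exp(-z/D)$, apply Lemma~\ref{lem:layer} to $S'$ with $\delta=\exp(-z/D)$. Record the resulting plan and $z$, and remove the layer from $S'$. Each recorded layer satisfies (a).

This procedure stops. Indeed, $N_{S'}(z)\le\exp(-z)\sum_ep_e$, so every chosen $z$ is less than $2\ln(\sum_ep_e/n)$. The masses of the layers are therefore bounded below by a positive constant, and they sum to at most $n$.

Let $L_0$ be the final $S'$, which is realizable. The stopping rule gives
\[
\bE\sum_{e\in L_0}\Big(\ln\frac{p_e}{\pi_e}\Big)_+=\int_0^\infty N_{L_0}(z)\,dz\le Dn .
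\]
Adding Lemma~\ref{lem:likelihood}, we get $\bE\sum_{e\in L_0}(\ln(\pi_e/p_e))_+\le(D+1)n$. The overload at level $\exp(\gamma)$ is at most the expected number of $e\in L_0$ with $\ln(\pi_e/p_e)>\gamma$, which proves (b).
\end{proof}

From now on we discard $L_0$ if its mass is zero.

\subsection{An Upper Bound of $2^{O(q)}$}\label{sec:assemble}

We now carry out steps (ii) and (iii). The eligibility rule below is needed only in Section~\ref{sec:weights}.

\begin{definition}[Reservation]\label{def:reserve}
Let $(W_j,L_j)_j$ be plans whose sets $L_j$ partition a random matching. Suppose $\mu_j=\bE|L_j|>0$, and let $\bar n=\sum_j\mu_j$. Each resource $i$ is \emph{eligible} with some probability $a_i$, independently of the other resources and of the plans. A resource used by $L_j$ receives colour $j$. Every other eligible resource independently receives colour $j$ with probability $\rho_j=\mu_j/(2\bar n)$, and no colour with probability $1/2$. Let $R_j$ be the set of resources of colour $j$.
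\end{definition}

\begin{lemma}\label{lem:cost}
If $a_i\ge\sigma>0$ for every resource $i$ that the pieces can use, then
\[
I\big((W_j,L_j);R_j\big)\le d\mu_j\ln\frac{6\bar n}{\sigma\mu_j}.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the law of a set containing each $i$ independently with probability $a_i\rho_j$. The mutual information is at most the expected divergence from $Q$ of the law of $R_j$ given all the plans. That conditional law is a product measure, and it agrees with $Q$ on unused resources. A resource used by $L_j$ contributes at most $\ln(1/(\sigma\rho_j))$. A resource used by another piece contributes at most $\ln(1/(1-\rho_j))\le2\rho_j$. The total is at most
\[
d\mu_j\ln\frac{2\bar n}{\sigma\mu_j}+2d\bar n\rho_j=d\mu_j\Big(\ln\frac{2\bar n}{\sigma\mu_j}+1\Big).\qedhere
\]
\end{proof}

Small layers have expensive reservations. Proposition~\ref{prop:decompose}(a) says that they also have large $z_j$, and the two effects cancel.

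\begin{lemma}\label{lem:overload}
Apply Proposition~\ref{prop:decompose} with $\xi\le1/4$ and $D=2d/\xi$. Let $\Lambda\ge0$, and suppose that random variables $R_j$ satisfy $I((W_j,L_j);R_j)\le d\mu_j(\ln(n/\mu_j)+\Lambda)$ for every piece. Then for $\gamma\ge4$,
\[
\sum_j\Ov_{(W_j,R_j),L_j}(\exp(\gamma))\le n\Big(2\xi+\frac{6(D+d\Lambda)}{\gamma}\Big).
\]
\end{lemma}
\begin{proof}
Put $I_j=I(L_j;R_j\mid W_j)\le I((W_j,L_j);R_j)$. For $j\ge1$, part (a) of the proposition and the inequality $\ln(8/\xi)\le2/\xi$ give $I_j\le\mu_j(\xi z_j+D+d\Lambda)$. By Lemma~\ref{lem:info}, the $j$th overload is at most
\[
\xi\mu_j+\frac{I_j}{\gamma+z_j-1}\le2\xi\mu_j+\frac{2\mu_j(D+d\Lambda)}{\gamma}.
\]
For $j=0$ we have $I_0\le dn(1+\Lambda)$, since $\mu_0\ln(n/\mu_0)\le n$. Part (b) at level $\exp(\gamma/2)$ and Lemma~\ref{lem:info} bound the overload by
\[
\frac{2(D+1)n}{\gamma}+\frac{dn(1+\Lambda)}{\gamma/2-1}\le\frac{n(2D+2+4d+4d\Lambda)}{\gamma}\le\frac{4n(D+d\Lambda)}{\gamma},
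\]
where we used $D\ge8d$. Summing over $j$ proves the claim.
\end{proof}

\begin{definition}[Redrawing]\label{def:redraw}
Let $(W_j,L_j,R_j)_j$ and $Y$ be jointly distributed, where each $L_j$ is a matching that uses only resources in $R_j$. Given all of these, draw pairs $(\til W_j,\til L_j)$ independently, the $j$th from the conditional law of $(W_j,L_j)$ given $R_j$. Set
\[
\til M=\bigcup_j\til L_j,\qquad W=\big(Y,(R_j,\til W_j)_j\big).
\]
\end{definition}

The triple $(\til W_j,\til L_j,R_j)$ has the same law as $(W_j,L_j,R_j)$. In particular, $\til L_j$ is a matching that uses only resources in $R_j$.

\begin{lemma}\label{lem:redraw}
Suppose $R_j\cap R_k=\emptyset$ whenever $j\ne k$ and some element lies in each of $L_j$ and $L_k$ with positive probability. Then $\bP(e\in\til M)=\sum_j\bP(e\in L_j)$. Moreover, if $F$ is a set of elements determined by $W$, then the overload of each element in the plan $(W,\til M\setminus F)$ is at most the sum of its overloads in the plans $((W_j,R_j),L_j)$.
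\end{lemma}
\begin{proof}
An element $e$ of buyer $t$ can lie in $\til L_j$ only if $t\in R_j$. So, given $W$, at most one piece can contain $e$, and the first claim follows.

For the second, reveal the outcomes of the earlier buyers in every $\til L_j$. This determines their outcomes in $\til M\setminus F$, so it can only increase the overload. Given $W$, the pieces are independent, and the law of $\til L_j$ depends only on $(R_j,\til W_j)$. The conditional probability of $e\in\til M\setminus F$ is thus at most $\sum_j\pi^{(j)}_e$, where $\pi_e^{(j)}$ refers to the plan $((\til W_j,R_j),\til L_j)$. At most one summand is nonzero, so the positive part distributes over the sum.
\end{proof}

\begin{theorem}\label{thm:unit}
There is an absolute constant $C$ such that $\kappa_1(q,B,\eps)\le B\exp(Cq/\eps^4)$ for all $q,B\ge1$ and $\eps\in(0,1)$.
\end{theorem}
\begin{proof}
Let $\eps<1/2$, and assume $n=\bE|S^*|=\OPT>0$. Decompose $S^*$ with $\xi=\eps^2$ and $D=2d/\xi$. Make reservations with every resource eligible, and redraw with $Y$ constant. The sets $R_j$ are disjoint, so $\til M$ is a matching, and $\bE|\til M|=n$.

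By Lemma~\ref{lem:cost}, Lemma~\ref{lem:overload} applies with $\Lambda=\ln6$. Take $\gamma=6(D+d\Lambda)/\xi=O(q/\eps^4)$. By Lemma~\ref{lem:redraw}, the plan $(W,\til M)$ has $\Ov(\exp(\gamma))\le3\eps^2n$. Theorem~\ref{thm:reduction} now gives welfare at least $(1-5\eps)\OPT$ from $\lceil2B\exp(\gamma)\ln(1/\eps)\rceil$ copies. Replace $\eps$ by $\eps/5$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We begin with an example for $q=2$. Take $N$ disjoint paths $u,a_z,b_z,v$ with common endpoints $u$ and $v$, and view edges as bids of value $1$. The middle edges are always present, and each outer edge is present independently with probability $N^{-1/2}$. An allocation beats the $N$ middle edges only by using both outer edges of one path. The prophet finds such a path with constant probability. The seller must commit to a path after seeing only one of its outer edges, and needs about $\sqrt N$ copies to see the other. This extends to every $q$.

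\begin{theorem}[proved in Appendix~\ref{app:eps}]\label{thm:eps}
For $q\ge2$ and $\eps\le1/(3q)$, we have $\kappa(q,1,\eps)>\frac14\lfloor1/(3q\eps)\rfloor^{(q-1)/2}$. For $q=2$ the same bound holds for $\kappa_1$.
\end{theorem}

For constant $\eps$, a wrong commitment has to cost most of the welfare. We arrange this with parallel classes of lines.

\begin{theorem}\label{thm:affine}
Let $\eps\in(0,1)$, let $s\ge4/(1-\eps)$ be a prime, and let $q\ge s^2$. Then $\kappa_1(q,1,\eps)>s^{\lfloor q/s^2\rfloor-1}$.
\end{theorem}
\begin{proof}
Put $\ell=\lfloor q/s^2\rfloor$ and $k=s\ell$. The items are the points of $k$ disjoint copies of the affine plane $\mathbb F_s^2$. For $x\in\mathbb F_s^k$ and $y\in\mathbb F_s$, let $A_{x,y}$ be the union over $r\in\{1,\dots,k\}$ of the line with slope $x_r$ and intercept $y$ in the $r$th plane. Then $|A_{x,y}|=ks\le q$. Distinct bundles with the same $x$ are disjoint. Bundles with different $x$ intersect, because their lines have different slopes in some plane.

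Buyer $(x,y)$ bids $1$ on $A_{x,y}$ with probability $p=s^{-\ell}$, and otherwise places no bid. For each of the $s^k$ vectors $x$, all $s$ of its buyers bid with probability $p^s=s^{-k}$, independently across $x$. Hence $\OPT\ge s(1-\exp(-1))>s/2$.

The first bid that an online algorithm accepts fixes $x$. After that it can accept only later copies of the other $s-1$ buyers with the same $x$. If $K\le s^{\ell-1}$, its expected welfare is at most $1+(s-1)Kp<2$. This is less than $(4/s)\OPT\le(1-\eps)\OPT$.
\end{proof}

\section{$2^{O(q\log q)}$ Copies for Arbitrary Values}\label{sec:weights}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $q,B\ge1$ and $\eps\in(0,1)$,
\[
\kappa(q,B,\eps)\le B\exp\big(Cq(\ln q+1/\eps)/\eps^3\big).
\]
\end{theorem}

We cannot reserve for all values at once. A piece of very valuable bids may have negligible mass, and Lemma~\ref{lem:cost} would then charge it an unbounded amount per bid. We therefore reserve within ranges of values and coordinate the ranges separately. Fix $\eps<1/2$, and set
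\[
\xi=\eps^2,\quad D=\frac{2d}{\xi},\quad\eta=\frac\eps d,\quad\rho=\frac\eps{8d},\quad G=\Big\lceil12\log_2\frac{18d}{\eps}\Big\rceil,\quad m=\Big\lceil\frac1\eps\Big\rceil .
\]

\subsection{Assigning Resources to Ranges of Values}

The \emph{class} of $e$ is $\lfloor\log_2w_e\rfloor$. For some residue modulo $m$, the classes $c$ with $\lfloor c/G\rfloor$ congruent to that residue contribute at most $\eps\OPT$ to $\bE\,w(S^*)$. Delete their elements from $S^*$. The remaining classes form maximal intervals, which we call \emph{windows}. A window has fewer than $Gm$ classes, and classes in different windows differ by more than $G$. We call one window \emph{heavier} than another if its classes are larger.

For a remaining class $c$ and a resource $i$, let $x_c(i)$ be the probability that an element of class $c$ in $S^*$ uses $i$. Then
\begin{equation}\label{eq:load}
\sum_c\sum_i2^cx_c(i)\le d\cdot\OPT .
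\end{equation}
Let $c_i$ be a remaining class that maximizes $2^{c/2}x_c(i)$. The window of $c_i$ \emph{owns} $i$, and all heavier windows \emph{borrow} $i$. Delete also every element that uses a resource owned by a window heavier than its own. Call the resulting random matching $S$.

\begin{lemma}\label{lem:own}
We have $\bE\,w(S)\ge(1-2\eps)\OPT$. Moreover, for every resource $i$,
\begin{equation}\label{eq:borrow}
\sum_{c\,:\,\text{the window of $c$ borrows $i$}}x_c(i)^{1/6}\le\eta .
\end{equation}
\end{lemma}
\begin{proof}
For $c=c_i-r$, the choice of $c_i$ gives $2^cx_c(i)\le2^{-r/2}2^{c_i}x_{c_i}(i)$. By \eqref{eq:load}, the second deletion costs at most
\[
\sum_i\sum_{r\ge G}2\cdot2^{-r/2}2^{c_i}x_{c_i}(i)\le7d\,2^{-G/2}\OPT\le\eps\OPT .
\]
For $c=c_i+r$, the choice of $c_i$ gives $x_c(i)\le2^{-r/2}$. So the sum in \eqref{eq:borrow} is at most $\sum_{r\ge G}2^{-r/12}\le18\cdot2^{-G/12}\le\eta$.
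\end{proof}

\subsection{The Plan and Its Analysis}

Let $n_c$ be the expected number of elements of class $c$ in $S$, and let $n_\omega=\sum_{c\in\omega}n_c$ for a window $\omega$. We ignore classes and windows of mass zero. The plan is generated as follows.
\begin{enumerate}
\item Apply Proposition~\ref{prop:decompose} to the part of $S$ in each class. For each window, take an independent copy of this whole experiment and keep the pieces of its own classes. The pieces within a window together form a matching.
\item Let $Y$ contain each resource independently with probability $\rho$. For each window $\omega$, let $Y^\omega$ contain each member of $Y$ independently with probability $\rho$.
\item Within each window $\omega$, make the reservations of Definition~\ref{def:reserve}. A resource is eligible if $\omega$ owns it, or if $\omega$ borrows it and it lies in $Y^\omega$.
\item Redraw all pieces of all windows as in Definition~\ref{def:redraw}, obtaining $(W,\til M)$.
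\item Let $f_{c,i}(Y)$ be the conditional probability, given $Y$, that an element of class $c$ in $\til M$ uses $i$. An element of class $c$ in window $\omega$ is \emph{forbidden} if it uses a resource $i$ such that
\begin{enumerate}
\item $\omega$ owns $i$, and some heavier window colours $i$; or
\item $\omega$ borrows $i$, and $f_{c,i}(Y)>x_c(i)^{1/6}$.
\end{enumerate}
Obtain $M$ from $\til M$ by removing the forbidden elements.
\end{enumerate}
The forbidden elements are determined by $W$, and pieces of the same class have disjoint reservations. Thus Lemma~\ref{lem:redraw} applies, and $\bP(e\in\til M)=\bP(e\in S)$.

The set $Y$ keeps borrowers away from owners, but it also correlates the borrowers with each other. Thinning $Y$ to $Y^\omega$ limits this correlation, in the following sense.

\begin{lemma}[proved in Appendix~\ref{app:hyper}]\label{lem:hyper}
For all $c$ and $i$, we have $\bE f_{c,i}(Y)^2\le x_c(i)^{4/3}$.
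\end{lemma}

\begin{lemma}\label{lem:value}
$\bE\,w(M^\circ)\ge(1-7\eps)\OPT$.
\end{lemma}
\begin{proof}
We start from $\bE\,w(\til M)=\bE\,w(S)\ge(1-2\eps)\OPT$ and bound three losses.

\emph{Rule 5(a).} Suppose $\omega$ owns $i$. A heavier window colours $i$ only if $i\in Y$, or if an original piece of a heavier window uses $i$. By \eqref{eq:borrow}, this event has probability at most $\rho+\eta$. It is independent of the part of $\til M$ in $\omega$, which depends on $Y$ only through the resources that $\omega$ borrows. The loss is at most $d(\rho+\eta)\OPT\le2\eps\OPT$.

\emph{Rule 5(b).} Suppose the window of $c$ borrows $i$. Write $f=f_{c,i}(Y)$ and $x=x_c(i)$, and assume $x>0$, since otherwise $f=0$. By Lemma~\ref{lem:hyper} and \eqref{eq:borrow}, the probability that class $c$ uses $i$ in $\til M$ while $f>x^{1/6}$ is
\[
\bE\big[f\,\one\{f>x^{1/6}\}\big]\le x^{7/6}\le\eta x .
\]
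Values in class $c$ are below $2^{c+1}$, so by \eqref{eq:load} the loss is at most $2\eta d\,\OPT=2\eps\OPT$.

\emph{Conflicts.} Suppose two elements of $M$ use the resource $i$. They belong to different windows, because the reservations within a window are disjoint. Both windows colour $i$, so neither is lighter than the owner of $i$. By rule 5(a), neither is the owner. Hence both borrow $i$.

Given $Y$, the parts of $\til M$ in different windows are independent. Condition on $Y$ and on the presence of an element $e$ in $\til M$. By rule 5(b) and \eqref{eq:borrow}, the probability that $M$ contains an element using $i$ from a borrowing window other than that of $e$ is at most $\eta$. The loss is at most $d\eta\,\OPT=\eps\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider one window $\omega$. When we do not condition on $Y$, resources are eligible independently. Owned resources are eligible with probability $1$ and borrowed ones with probability $\rho^2$, and the pieces of $\omega$ use no others. By Lemma~\ref{lem:cost}, Lemma~\ref{lem:overload} applies to each class $c\in\omega$ with
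\[
\Lambda_c=\ln\frac{6n_\omega}{\rho^2n_c}.
\]
Let $V=\sum_{c\in\omega}2^cn_c$, and let $c_0$ be the smallest class in $\omega$, so that $V\ge2^{c_0}n_\omega$. By concavity of the logarithm,
\[
\sum_{c\in\omega}2^cn_c\ln\frac{n_\omega}{n_c}\le V\ln\frac{n_\omega\sum_{c\in\omega}2^c}{V}\le V\,Gm .
\]
Summing over windows gives $\sum_c2^cn_c\Lambda_c\le\bar\Lambda\cdot\OPT$, where $\bar\Lambda=\ln(6/\rho^2)+Gm$.

Take $\gamma=12(D+d\bar\Lambda)/\xi=O(q(\ln q+1/\eps)/\eps^3)$. By Lemmas~\ref{lem:overload} and~\ref{lem:redraw}, the plan $(W,M)$ satisfies
\[
\Ov^w(\exp(\gamma))\le\sum_c2^{c+1}n_c\Big(2\xi+\frac{6(D+d\Lambda_c)}{\gamma}\Big)\le5\eps^2\OPT .
\]
Together with Lemma~\ref{lem:value}, Theorem~\ref{thm:reduction} yields welfare at least $(1-14\eps)\OPT$ from $\lceil2B\exp(\gamma)\ln(1/\eps)\rceil$ copies. Replace $\eps$ by $\eps/14$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

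For buyers with boundedly many bids, the advantage of a prophet can be offset by a number of additional buyers that does not depend on the size of the market or on the values. The number needed is exponential in the bundle size, and for unit values we determine its exponent up to a constant factor for every fixed $\eps$.

Three questions remain. First, is the factor $\log q$ in Theorem~\ref{thm:main} necessary? It comes from the width of the windows and the density of $Y$. Second, for fixed $q$, is the competition complexity polynomial in $1/\eps$? Third, the number of bids enters our bounds only through Theorem~\ref{thm:reduction}. Can the dependence on $B$ be removed?

\appendix

\section{Additions to Section~\ref{sec:model}}

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{app:reduction}

Put $K_0=2B\lambda$. The algorithm draws $W$, and a set $U$ containing each buyer independently with probability $1-\eps$. It maintains a set $J\subseteq U$ of \emph{resolved} buyers, initially empty, together with outcomes $(M_{t'})_{t'\in J}$. It ignores copies of buyers outside $U\setminus J$.

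Suppose a copy of $t\in U\setminus J$ arrives. Let $\hat\pi_e$ be the conditional probability of $e\in M$ given $W$ and the outcomes on $J$. Consider the following \emph{trial}: draw $M_t$ from its conditional law, and if $M_t=\{e\}$, mark $e$ with probability $\min\{1,\lambda p_e/\hat\pi_e\}$. The trial marks $e$ with probability at most $\lambda p_e$. So the probability $\beta_\theta$ that it marks an element of type $\theta$ is at most $B\lambda\,\bP(\theta_t=\theta)$. Let $\beta=\sum_\theta\beta_\theta\le1$. On seeing that the copy has type $\theta$, the algorithm acts as follows.
\begin{enumerate}
\item With probability $\beta_\theta/(K_0\bP(\theta_t=\theta))$, it runs the trial conditioned on marking an element of type $\theta$, and resolves $t$. It accepts the marked bid if its items are unsold.
\item If step 1 is not taken, then with probability $(1-\beta)/(K_0-\beta)$ it runs the trial conditioned on marking nothing, and resolves $t$.
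\end{enumerate}
The type of the copy is independent of the past. Hence step 1 is taken with type $\theta$ with probability $\beta_\theta/K_0$, and step 2 is taken with probability $(1-\beta)/K_0$. Given the past, $t$ is therefore resolved with probability exactly $1/K_0$, and if so the outcome has the law of the unconditioned trial.

By induction over the arrivals, the process has the same law as the following one. Draw $(W,M)$ from the plan. Decide which copies trigger a resolution using independent coins of bias $1/K_0$. At each resolution, reveal $M_t$ and toss the marking coin. In this description, the event that $t$ is resolved is independent of $M$, and it has probability at least $(1-\eps)(1-(1-1/K_0)^K)\ge1-2\eps$.

All accepted bids belong to $M$. So an element of $M^\circ$ is accepted whenever its buyer is resolved and it is marked. For an element $e$ of buyer $t$, the probability that $t$ is resolved, $M_t=\{e\}$ and $e$ is unmarked is at most
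\[
\bE\big[\one\{t\text{ is resolved}\}(\hat\pi_e-\lambda p_e)_+\big],
\]
where $\hat\pi_e$ is evaluated at the moment of resolution. Fix $U$ and the resolution coins. The buyers resolved before $t$ form a subset of $U\setminus\{t\}$, so by Jensen's inequality the bound only grows if we condition on the outcomes of all of $U\setminus\{t\}$. This set has the law of $U_t^{1-\eps}$. The probability is thus at most
\[
\bE(\pi_e^{1-\eps}-\lambda p_e)_+\le\frac1\eps\int_{1-\eps}^1\bE(\pi_e^u-\lambda p_e)_+\,du\le\frac{\Ov_e(\lambda)}{\eps}.
\]
Multiplying by $w_e$ and summing over $e$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:info}}\label{app:info}

Let $\pi_e$ and $\pi'_e$ be the conditional probabilities without and with $R$, for the same times $\tau$. Let $\nu_t$ and $\nu_t'$ be the corresponding conditional laws of $L_t$. Since $L$ is a matching, these are laws on the elements of $t$ and the empty outcome. The chain rule, applied in the order given by $\tau$, shows that
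\[
I(L;R\mid W)=\bE\sum_t\KL(\nu'_t\,\|\,\nu_t).
\]
Write each divergence as a sum over outcomes of the nonnegative terms $a\ln(a/b)-a+b$. Such a term is at least $(\gamma-1)a$ when $a>\exp(\gamma)b$. Therefore
\begin{equation}\label{eq:markov}
\bE\sum_e\pi'_e\,\one\{\pi'_e>\exp(\gamma)\pi_e\}\le\frac{I(L;R\mid W)}{\gamma-1}.
\end{equation}
If $\pi_e=0$, then $\pi'_e=0$ almost surely. If $\pi_e>0$ and $\pi'_e\le\exp(\gamma)\pi_e$, then
\[
\big(\pi'_e-\lambda\exp(\gamma)p_e\big)_+\le\pi'_e\,(1-\lambda p_e/\pi_e)_+ .
\]
By the tower property, the right side has expectation $\bE(\pi_e-\lambda p_e)_+$. Sum over $e$, and use \eqref{eq:markov} for the remaining case. \qed

\section{Additions to Section~\ref{sec:unit}}

\subsection{Proof of Lemma~\ref{lem:layer}}\label{app:layer}

Put $b_e=\exp(-z)p_e$ and $h=\xi\delta/4$. For $u\in[0,1]$ define
\[
F(u)=\bE\sum_e\pi^u_e\,\one\{\pi_e^u\le b_e\},\qquad\Phi(u)=\bE\sum_e\min\{\pi_e^u,b_e\}.
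\]
Both functions take values in $[0,n]$, and $\int_0^1F(u)\,du=N_S(z)\ge\delta n$. For $u\le1-h$ let $\Delta(u)=\Phi(u)-\Phi(u+h)$. We claim that
\begin{equation}\label{eq:pin}
\bE\sum_e\one\{\pi_e^u\le b_e\}\,(\pi_e^{u+h}-b_e)_+\le\Delta(u).
\end{equation}
To see this, condition on the information that defines $\pi_e^u$. The conditional mean of $\pi_e^{u+h}$ is $\pi_e^u$. If $\pi_e^u\le b_e$, the conditional mean of $\min\{\pi^u_e,b_e\}-\min\{\pi_e^{u+h},b_e\}$ therefore equals that of $(\pi_e^{u+h}-b_e)_+$. If $\pi_e^u>b_e$, this difference is nonnegative. This proves \eqref{eq:pin}, and in particular $\Delta\ge0$.

By telescoping, $\int_0^{1-h}\Delta(u)\,du\le hn$. Hence
\[
\int_0^{1-h}\big(F(u)-\Delta(u)/\xi\big)\,du\ge\delta n-hn-hn/\xi\ge\delta n/2 .
\]
So we can fix $u\le1-h$ with $F(u)\ge\delta n/2$ and $\Delta(u)\le\xi F(u)$.

Let $T_0=\{t:\tau_t<u\}$ and $T_1=\{t:u\le\tau_t<u+h\}$, and define
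\[
W=\big(T_0,T_1,(S_t)_{t\in T_0}\big),\qquad L=\{e\in S:\text{ the buyer of $e$ is in $T_1$ and }\pi_e^u\le b_e\}.
\]
For an element $e$ of buyer $t$, the event $\{t\in T_1\}$ has probability $h$ and is independent of $(S,\pi^u_e,\pi_e^{u+h})$. Consequently $\mu=hF(u)\ge\xi\delta^2n/8$.

It remains to bound the overload of $(W,L)$, which is computed with fresh times. For buyers in $T_1$, the quantities $\pi_e^u$ are determined by $W$. The outcomes of the buyers other than $t$ in $L$ are thus determined by $W$ and $(S_{t'})_{t'\in T_1\setminus\{t\}}$. Given all of this information, $e\in L$ has probability $\one\{t\in T_1\}\one\{\pi_e^u\le b_e\}\pi_e^{u+h}$. Jensen's inequality and \eqref{eq:pin} now give
\[
\Ov_{W,L}(\exp(-z))\le h\Delta(u)\le\xi hF(u)=\xi\mu .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:eps}}\label{app:eps}

Put $k=q-1$, $N=\lfloor1/(3q\eps)\rfloor\ge1$ and $p=N^{-k/2}$. The items are $u$, $v$, and $a_{r,z},b_{r,z}$ for $1\le r\le k$ and $1\le z\le N$. For every $(r,z)$, a \emph{middle} buyer always bids $1$ on $\{a_{r,z},b_{r,z}\}$. For every label $x\in\{1,\dots,N\}^k$ there are two \emph{outer} buyers, with bundles
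\[
\{u\}\cup\{a_{r,x_r}:1\le r\le k\}\qquad\text{and}\qquad\{v\}\cup\{b_{r,x_r}:1\le r\le k\}.
\]
Each outer buyer bids $q/2$ with probability $p$, and otherwise places no bid. All values equal $1$ when $q=2$.

An allocation contains at most one outer bid using $u$ and at most one using $v$. With no outer bid, its value is at most $kN$. With one, its value is at most $kN-k+q/2\le kN$. With two whose labels differ in $j$ coordinates, its value is at most $kN-(k+j)+q=kN+1-j$. So the value is at most $kN$ unless both outer buyers of one label are served, in which case it can be as large as $kN+1$ and no larger.

Some label has both outer buyers bidding with probability $1-(1-N^{-k})^{N^k}>0.63$. Hence $kN+0.63<\OPT\le kN+1\le qN$.

The first outer bid accepted by an online algorithm fixes a label. The other outer buyer of that label bids in a later copy with probability at most $Kp$. If $K\le N^{k/2}/4$, the expected welfare is at most $kN+1/4$. It then falls short of $\OPT$ by more than $1/3\ge\eps qN\ge\eps\OPT$. \qed

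\section{Additions to Section~\ref{sec:weights}}

\subsection{Proof of Lemma~\ref{lem:hyper}}\label{app:hyper}

We use the following case of the General Hypercontractivity Theorem \citep[Chapter~10]{OD}. Consider a product of finite probability spaces, in each of which every outcome has probability at least $\sigma$. Let $T_\varrho$ be the operator that keeps each coordinate with probability $\varrho$ and resamples it otherwise. If $0\le\varrho\le\sigma^{1/6}/\sqrt2$, then $\|T_\varrho g\|_2\le\|g\|_{3/2}$ for every function $g$.

Let $\omega$ be the window of $c$. Let $g(Y^\omega)\in[0,1]$ be the conditional probability, given $Y^\omega$, that an element of class $c$ in $\til M$ uses $i$. The construction in window $\omega$ depends on $Y$ only through $Y^\omega$, so $f_{c,i}(Y)=\bE[g(Y^\omega)\mid Y]$. Also $\bE g\le x_c(i)$, because redrawing preserves the probability of each element.

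Let $Z$ and $Z'$ be two copies of $Y^\omega$ that are independent given $Y$. Their coordinate pairs are independent across resources. Each resource lies in $Z$ with probability $\sigma=\rho^2$, and in both sets with probability $\rho^3$. The correlation of its two indicators is therefore
\[
r=\frac{\rho^3-\rho^4}{\rho^2-\rho^4}=\frac{\rho}{1+\rho}.
\]
The joint law of two bits is determined by their means and correlation, so $Z'$ is distributed as $Z$ after noise with parameter $r$. Since $\rho\le1/8$, we have $r\le\rho\le\rho^{2/3}/2=\sigma^{1/3}/2$, and the theorem applies with $\varrho=\sqrt r$. We conclude that
\[
\bE f_{c,i}(Y)^2=\bE[g(Z)g(Z')]=\|T_{\sqrt r}\,g\|_2^2\le\big(\bE g^{3/2}\big)^{4/3}\le(\bE g)^{4/3}\le x_c(i)^{4/3}.\qquad\qed
\]

\end{document}
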